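\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{subsection}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bLc}{\mathbf{L}_{\mathrm{c}}}
\newcommand{\bXi}{\mathbf{\Xi}}
\newcommand{\simp}{\mathbf{\Delta}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Pre}{\mathrm{P}}
\newcommand{\Seg}{\mathrm{Seg}}
\newcommand{\Segrep}{\mathrm{Seg}^{\mathrm{rep}}}
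\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\el}{\mathtt{el}}
\newcommand{\sub}{\mathtt{Sb}}
\newcommand{\cut}{\mathtt{Cut}}
\newcommand{\inp}{\mathtt{in}}
\newcommand{\out}{\mathtt{out}}
\newcommand{\edge}{\mathtt{E}}
\newcommand{\vertex}{\mathtt{V}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

\title[Comparing models for enriched infinity properads]{A short proof of the comparison theorem for enriched infinity properads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chu and Hackney showed that enriched infinity properads can be defined equally well by acyclic graphs or by level graphs.
We give a short proof of this theorem.
The ways of arranging a connected acyclic graph in levels are the chains in its lattice of cuts, and the proper part of this lattice is contractible as soon as the graph has two vertices.
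This observation replaces the filtration argument of the original proof.

The proof applies to any cartesian fibration over the category of graphs.
It therefore treats all enrichments at once, along with dioperads, output properads, and operads.
The same method shows that Segal presheaves on level graphs are tensored over Segal spaces.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A properad, in the sense of Vallette \cite{Vallette}, has operations with several inputs and several outputs, which may be composed along any connected directed graph without directed cycles.
Such graphs form a category $\bG$, and Hackney, Robertson, and Yau \cite{HRY} used presheaves on it to define infinity properads.
Chu and Hackney \cite{CH} obtained an enriched theory by labeling the vertices with objects of a presentably symmetric monoidal $\infty$-category $\cV$.

Their work uses two indexing categories.
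Rectification is studied by means of $\bG$, while categories of algebras are constructed from a category $\bL$ of level graphs.
The connected level graphs provide a span
\[
\bL \xleftarrow{\ \iota\ } \bLc \xrightarrow{\ \tau\ } \bG,
\]
and the result which joins the two halves of the theory is that this span induces equivalences
\begin{equation}\label{eq main}
\Segrep(\bL^\cV) \simeq \Segrep(\bLc^\cV) \simeq \Segrep(\bG^\cV)
\end{equation}
between $\infty$-categories of fibrewise representable Segal presheaves \cite[Theorem 5.1.4 and Corollary 5.1.6]{CH}.
Barkan and Steinebrunner \cite{BS} rely on this comparison to identify their $\infty$-properads with those of \cite{HRY}.

The purpose of this paper is to give a short proof of \eqref{eq main}.
A \emph{cut} of a graph $G\in\bG$ is a set of vertices closed under passing to predecessors.
The proof rests on two observations.
\begin{enumerate}
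\item An active map from a level graph to $G$ is the same thing as a chain of cuts running from the empty cut to the full one (Proposition~\ref{prop chains}).
\item If $G$ has at least two vertices, then the poset of the remaining cuts is contractible. A contraction is $D\subseteq D\cup\{u\}\supseteq\{u\}$, where $u$ is a vertex without predecessors (Lemma~\ref{lem contractible}).
\end{enumerate}
The first turns the comparison into a question about a single inclusion of simplicial sets, and the second shows that this inclusion is inner anodyne.

Let us explain what is taken from earlier work.
The proof in \cite{CH}, which is the only one we know of for properads, adapts arguments of Chu--Haugseng--Heuts \cite{CHH} and Chu--Haugseng \cite{ChuHaugseng} for operads.
From these papers we keep the plan of showing that right Kan extension along $\tau$ preserves Segal presheaves, by induction using the external boundary of a graph.
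We also keep their easy argument for $\iota$, and their use of a lemma of Joyal and Tierney on spines.
Chains of cuts are familiar from the study of decomposition spaces \cite{GKT}.
The contractibility in (2) is a classical fact about finite distributive lattices, and its proof is a conical contraction in the sense of Quillen \cite{Quillen}.
For unenriched operads, Hinich and Moerdijk \cite{HM} compare the dendroidal model with Lurie's by a different route, which uses rectification of algebras and a reconstruction theorem.

What is new is the use of (1) and (2) for the inductive step.
It replaces the admissible maps, the explicit factorizations, and the filtration of \cite[\S5.2]{CH}.
We also do without inner anodyne and simple maps of presheaves on level graphs, the monadicity theorem, and the reduction from presentable to small $\cV$.
Only definitions are quoted from \cite{CH}.
The rectification theorems of that paper are proved by unrelated methods and are not reconsidered here.

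\subsection{Notation and conventions}
We use the language of \cite{HTT}.
The $\infty$-category of spaces is $\cS$, and $\Pre(\mathcal C)$ denotes presheaves of spaces on $\mathcal C$.
Objects are identified with the presheaves they represent, and simplicial sets with levelwise discrete objects of $\Pre(\simp)$.
The limit of a presheaf on a category is taken over the opposite category, which we suppress from the notation.
We write $\Sp^n\subseteq\Delta^n$ for the spine.

\subsection{Outline}
Section~\ref{sec graphs} recalls the categories of graphs and establishes (1) and (2).
Section~\ref{sec segal} recalls the Segal condition and proves three formal lemmas.
The comparison theorem is the subject of Section~\ref{sec comparison}.
In Section~\ref{sec tensor}, on which nothing else depends, we reuse one of the lemmas to recover the tensor product of \cite[\S4.2]{CH}.

\section{Categories of graphs and chains of cuts}\label{sec graphs}

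We first recall the categories to be compared, following \cite{HRY,Kock,CH}.
We then describe the maps $\tau L\to G$ in terms of $G$ alone.

\subsection{Acyclic graphs and level graphs}
A \emph{graph} $G$ has finite sets $\vertex(G)$ of vertices and $\edge(G)$ of edges.
Each edge $a$ has at most one source vertex $s(a)$ and at most one target vertex $t(a)$, and there are no directed cycles.
We write $\inp(v)$ and $\out(v)$ for the sets of edges with target $v$ and with source $v$, respectively.
The edges without a source form $\inp(G)$, and those without a target form $\out(G)$.

Let $\el(G)$ be the poset $\edge(G)\amalg\vertex(G)$ in which $a<v$ when $a$ is incident to $v$.
The components of $G$ are those of $\el(G)$; connected always implies nonempty.
A \emph{subgraph} is a downward closed subset of $\el(G)$.
It is \emph{structured} if it is connected and contains every directed path between two of its edges.
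The structured subgraphs form a poset $\sub(G)$, and for $K\in\sub(G)$ the poset $\sub(K)$ consists of the elements below $K$.
Sending a vertex to its corolla identifies $\el(G)$ with the poset of structured subgraphs having at most one vertex.

\begin{definition}[Graphical category]\label{def G}
The objects of $\bG$ are the connected graphs.
A morphism $f\colon H\to G$ is an order-preserving map $f\colon\el(H)\to\sub(G)$ which takes edges to edges and satisfies the following.
\begin{enumerate}[(G1)]
\item For each vertex $v$, it restricts to bijections $\inp(v)\to\inp(f(v))$ and $\out(v)\to\out(f(v))$.
\item The graph $\colim_{x\in\el(H)}f(x)$, obtained by substituting $f(v)$ for each vertex $v$, maps isomorphically onto a structured subgraph $\im f$ of $G$.
\end{enumerate}
The composite $gf$ sends $x$ to the union of the $g(y)$ for $y\in\el(f(x))$.
We call $f$ \emph{active} if $\im f=G$.
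\end{definition}

This is the description of morphisms from \cite[Definition 6.46]{HRY}, which is also the one used to define $\tau$ in \cite[\S2.3]{CH}.
Explicitly, (G2) says that the union $\im f$ of the $f(x)$ is structured, that each of its vertices lies in exactly one $f(v)$, and that for each of its edges $a$ the poset
\begin{equation}\label{eq Ta}
T_a=\{x\in\el(H)\mid a\in f(x)\}
\end{equation}
is connected.
A morphism $f$ factors through the inclusion of $K\in\sub(G)$ just when $\im f\subseteq K$, and then it does so uniquely.

\begin{definition}[Level graphs]
A \emph{level graph} $L$ of height $n$ is a diagram of finite sets
\begin{equation}\label{eq zigzag}
L_{0,0}\to L_{0,1}\leftarrow L_{1,1}\to\cdots\to L_{n-1,n}\leftarrow L_{n,n}.
\end{equation}
Its underlying graph has $L_{i,i}$ as the edges of level $i$ and $L_{i-1,i}$ as the vertices of level $i$; the arrows assign targets and sources.
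We extend the diagram to all $i\leq j$ by pushouts, so that $L_{i,j}$ is the set of components of the part of the graph between edge levels $i$ and $j$.
For $\alpha\colon[m]\to[n]$, put $(\alpha^*L)_{i,j}=L_{\alpha(i),\alpha(j)}$.

A morphism $L'\to L$ in $\bL$ consists of such an $\alpha$ and a natural injection $\eta\colon L'\to\alpha^*L$ of extended diagrams whose naturality squares are pullbacks.
Equivalently, $\eta$ is an isomorphism onto a union of components of $\alpha^*L$.
The height functor $p\colon\bL\to\simp$ is a cartesian fibration.
\end{definition}

Let $\iota\colon\bLc\to\bL$ be the inclusion of the full subcategory of connected level graphs.
The functor $\tau\colon\bLc\to\bG$ takes the underlying graph, and $\tau(\alpha,\eta)$ sends an edge or vertex $x$ to the subgraph $\eta(x)$.
The connected level graphs of height $0$ and $1$ are the edge and the corollas.
These, and their images in $\bG$, are called \emph{elementary}.

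\subsection{The lattice of cuts}
Fix $G\in\bG$ throughout this subsection.
For $D\subseteq\vertex(G)$, we agree that ``$s(a)\in D$'' is true when $a$ has no source, and that ``$t(a)\in D$'' is false when $a$ has no target.

\begin{definition}[Cuts]
A \emph{cut} is a subset $D\subseteq\vertex(G)$ such that $t(a)\in D$ implies $s(a)\in D$ for every edge $a$.
Let $\cut(G)$ be the poset of cuts and $N$ its nerve.
Let $\partial N\subseteq N$ consist of the chains $D_0\subseteq\dots\subseteq D_n$ with $D_0\neq\varnothing$ or $D_n\neq\vertex(G)$.
\end{definition}

\begin{lemma}\label{lem contractible}
If $G$ has at least two vertices, then $\cut(G)\setminus\{\varnothing,\vertex(G)\}$ is weakly contractible.
\end{lemma}
\begin{proof}
By acyclicity there is a vertex $u$ such that $\{u\}$ is a cut, and by connectedness there is an edge from $u$ to another vertex $v$.
A cut which omits $u$ also omits $v$.
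Hence $D\mapsto D\cup\{u\}$ maps the poset in question to itself, and $D\subseteq D\cup\{u\}\supseteq\{u\}$ connects the identity to a constant map.
\end{proof}

For cuts $D\subseteq D'$, let $G[D,D']$ be the subgraph whose vertex set is $D'\setminus D$ and whose edges are those $a$ with $s(a)\in D'$ and $t(a)\notin D$.
Thus $G[D,D]$ is the set of edges crossing $D$.
From the definition, the inputs of $G[D,D']$ form $G[D,D]$ and the outputs form $G[D',D']$, and for $D\subseteq D'\subseteq D''$ we have
\begin{equation}\label{eq gluing}
G[D,D']\cup G[D',D'']=G[D,D''],\qquad G[D,D']\cap G[D',D'']=G[D',D'].
\end{equation}
A nontrivial directed path between edges of $G[D,D']$ has its first vertex outside $D$ and its last vertex in $D'$, so all of its vertices lie in $D'\setminus D$.
The components of $G[D,D']$ are therefore structured.

\begin{construction}\label{con Q}
A simplex $\sigma=(D_0\subseteq\dots\subseteq D_n)$ of $N$ determines a level graph $G_\sigma$ with
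\[
(G_\sigma)_{i,j}=\pi_0\,G[D_i,D_j].
\]
The required pushouts come from \eqref{eq gluing}, and $\alpha^*G_\sigma=G_{\sigma\alpha}$.
We obtain a presheaf of sets $Q$ on $\bLc$, whose value at $L$ of height $n$ is
\[
Q(L)=\{(\sigma,\eta)\mid \sigma\in N_n,\ \eta\text{ an isomorphism of $L$ onto a component of }G_\sigma\}.
\]

Given $(\sigma,\eta)$, each $\eta(x)$ for $x\in\el(L)$ is a structured subgraph of $G$, and this assignment is a morphism $q(\sigma,\eta)\colon\tau L\to G$.
Indeed, (G1) is the description of the inputs and outputs of $G[D_{i-1},D_i]$.
For (G2), note that by \eqref{eq gluing} the subgraphs $\eta(x)$ glue to a component of $G[D_0,D_n]$.
More generally, those with $x$ in a given $y\in L_{i,j}$ glue to $\eta(y)$, which says that $q$ is natural in $L$.
We thus have maps of presheaves on $\bLc$
\[
p^*N\longleftarrow Q\xrightarrow{\ q\ }\tau^*G.
\]
\end{construction}

If $G=\tau L'$ and $D_i$ is the set of vertices of level at most $i$, then $G_\sigma\cong L'$.
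So the construction also confirms that $\tau$ is a well-defined functor.

\begin{example}
The graph with edges $u\to v\to w$ and $u\to w$ admits no level structure.
Its cuts form a single chain $\sigma$ of length three.
The edge $u\to w$ is a component of $G[\{u\},\{u,v\}]$, so $G_\sigma$ is obtained by placing a new vertex on this edge.
The map $\tau G_\sigma\to G$ deletes the new vertex.
\end{example}

\begin{proposition}\label{prop chains}
The map $q(\sigma,\eta)$ is active if and only if $\sigma\notin\partial N$.
Every active map $f\colon\tau L\to G$ equals $q(\sigma,\eta)$ for a unique $(\sigma,\eta)\in Q(L)$.
\end{proposition}
\begin{proof}
The first claim holds because the image of $q(\sigma,\eta)$ is a component of $G[D_0,D_n]$.
In the second there is only one candidate: we must take $D_i$ to be the set of vertices lying in some $f(v)$ with $v$ of level at most $i$, and $\eta(x)=f(x)$ for $x\in\el(L)$.
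We check that this is an element of $Q(L)$.

Let $a$ be an edge of $G$, and consider the connected poset $T_a\subseteq\el(L)$ of \eqref{eq Ta}.
With any edge, $T_a$ contains the incident vertices.
By (G1), a vertex $v\in T_a$ has no input in $T_a$ if $a$ has a source in $f(v)$, and has exactly one otherwise; dually for outputs.
Hence $T_a$ is a directed path.
It begins at the vertex $v$ with $s(a)\in f(v)$ if $a$ has a source, and at an edge of level $0$ if not.
Dually, it ends at the vertex $w$ with $t(a)\in f(w)$, or else at an edge of level $n$.

Levels do not decrease along a directed path, so each $D_i$ is a cut.
Moreover, the path meets each set in \eqref{eq zigzag} between its two ends exactly once, and misses the others.
That is, for $0\leq j-i\leq1$, the edge $a$ lies in $f(x)$ for exactly one $x\in L_{i,j}$ if $s(a)\in D_j$ and $t(a)\notin D_i$, and for none otherwise.
The corresponding statement for vertices holds by (G2) and the definition of the $D_i$.
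So $G[D_i,D_j]$ is the disjoint union of the connected subgraphs $f(x)$ for $x\in L_{i,j}$, and $\eta\colon L_{i,j}\to\pi_0G[D_i,D_j]$ is a bijection.
These bijections commute with the arrows of \eqref{eq zigzag} because $f$ preserves order.
\end{proof}

\begin{corollary}\label{cor elementary}
If $L,E\in\bLc$ and $E$ is elementary, then $\tau\colon\Hom(L,E)\to\Hom(\tau L,\tau E)$ is a bijection.
\end{corollary}
\begin{proof}
Let $k\leq1$ be the height of $E$, and take $G=\tau E$.
Then $\cut(G)=[k]$ and $G_\sigma=\sigma^*E$, so $Q=\Hom(-,E)$ and $q$ is the map in question.
By the proposition, it matches the morphisms lying over surjections in $\simp$ with the active morphisms.
If $k=0$ there are no others.
If $k=1$, each remaining morphism on either side factors uniquely through a unique edge of $E$, so the case $k=0$ applies.
\end{proof}

\section{The Segal condition and inner anodyne maps}\label{sec segal}

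In this section we define Segal presheaves, retaining only the feature of enrichment that the proof uses: labels on a graph can be pulled back along any morphism.
We then prove two lemmas on simplicial sets.

\subsection{Segal presheaves on decorated graphs}
Let $\bXi$ be $\bG$, $\bL$, or $\bLc$, and let $\cE\to\bXi$ be a cartesian fibration, with $\cE$ possibly large.
We write $\ol G$ for an object of $\cE$ over $G$, and $f^*\ol G\to\ol G$ for a cartesian lift of $f$.
When $f$ is the inclusion of $K$, we write $\ol G|_K$ for $f^*\ol G$.

\begin{definition}[Segal presheaves]\label{def segal}
A presheaf $F$ on $\cE$ is \emph{Segal} if
\[
F(\ol G)\to\lim_{x\in\el(G)}F(\ol G|_x)
\]
is an equivalence for every $\ol G$.
These span a full subcategory $\Seg(\cE)\subseteq\Pre(\cE)$.
\end{definition}

\begin{example}[Enrichment]\label{ex enrichment}
There is a functor from $\bXi^\op$ to finite pointed sets which takes $G$ to $\vertex(G)_+$.
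A morphism $f$ acts by sending the vertices of $f(v)$ to $v$, and all other vertices to the base point.
For a symmetric monoidal $\infty$-category $\cV$, pull back the cocartesian fibration $(\cV^\op)^\otimes$ along this functor and take opposites.
This gives the cartesian fibration $\bXi^\cV\to\bXi$ of \cite[\S3.2]{CH}, whose objects are graphs with vertices labeled in $\cV$.
The vertex functors commute with $\iota$ and $\tau$, so $\bLc^\cV$ is the pullback to $\bLc$ of both $\bL^\cV$ and $\bG^\cV$.

In the terminology of \cite{CH}, the inert maps from elementary objects to $\ol G$ are the maps $\ol G|_x\to\ol G$, so Definition~\ref{def segal} is the Segal condition used there.
A Segal presheaf $F$ is \emph{fibrewise representable} if, for each corolla $\mathfrak c$ and each point of $F(\mathfrak e)^{\edge(\mathfrak c)}$, the fibre of $F(\mathfrak c(X))\to F(\mathfrak e)^{\edge(\mathfrak c)}$ is a representable functor of the label $X\in\cV$.
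Here $\mathfrak e$ denotes the edge.
These presheaves form $\Segrep(\bXi^\cV)$.
One calls $F$ \emph{complete} if its restriction to linear graphs labeled by the unit is a complete Segal space \cite{Rezk}.
\end{example}

\begin{remark}\label{rem layers}
Let $L$ have height $n$, and write $L^{i}$ and $L^{i-1,i}$ for its restrictions to $\{i\}$ and $\{i-1,i\}$.
The nerve of $\el(L)$ is one-dimensional, and is obtained by gluing the nerves of the $\el(L^{i-1,i})$ along the sets $\el(L^i)$.
For any presheaf on $\el(L)$, we therefore have
\[
\lim_{\el(L)}\ \simeq\ \lim_{\el(L^{0,1})}\times_{\lim_{\el(L^1)}}\cdots\times_{\lim_{\el(L^{n-1})}}\lim_{\el(L^{n-1,n})}.
\]
\end{remark}

\begin{lemma}\label{lem kan}
Let $\varphi\colon\bLc\to\bXi$ be a functor and $\ol\varphi\colon\varphi^*\cE\to\cE$ its base change.
Then $\ol\varphi^*\colon\Pre(\cE)\to\Pre(\varphi^*\cE)$ has a right adjoint, given by
\[
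(\ol\varphi_*F)(\ol G)\simeq\lim_{f\colon\varphi L\to G}F(L,f^*\ol G).
\]
\end{lemma}
\begin{proof}
The right Kan extension at $\ol G$ is a limit indexed by $\bLc\times_{\bXi}\cE_{/\ol G}$.
By the universal property of cartesian lifts, the projection from this $\infty$-category to $\bLc\times_{\bXi}\bXi_{/G}$ has the right adjoint $(L,f)\mapsto(L,f^*\ol G\to\ol G)$.
Right adjoints are cofinal \cite[Theorem 4.1.3.1]{HTT}, so the limit reduces to the small limit displayed, and in particular it exists.
\end{proof}

\subsection{Two lemmas on simplicial sets}
The first lemma is a variant of Joyal's calculation of joins of horns (compare \cite[Lemma 2.1.2.3]{HTT}).
For a simplicial set $A$, put
\[
S(A)=\Delta^0\star A\star\Delta^0,\qquad \partial S(A)=(\Delta^0\star A)\cup(A\star\Delta^0)\subseteq S(A).
\]

\begin{lemma}\label{lem join}
If $K$ is weakly contractible, then $\partial S(K)\to S(K)$ is inner anodyne.
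\end{lemma}
\begin{proof}
Consider the monomorphisms $A\to B$ for which $S(A)\amalg_{\partial S(A)}\partial S(B)\to S(B)$ is inner anodyne.
They form a weakly saturated class, since $S$ and $\partial S$ preserve connected colimits.
The class contains every horn inclusion $\Lambda^n_k\to\Delta^n$, since the associated map is the inner horn inclusion $\Lambda^{n+2}_{k+1}\to\Delta^{n+2}$.
It thus contains all anodyne maps, among them the inclusion of a vertex $\{x\}\to K$.
So the second map in
\[
\partial S(K)\to S(\{x\})\cup\partial S(K)\to S(K)
\]
is inner anodyne, and the first is a pushout of $\Lambda^2_1\to\Delta^2$.
\end{proof}

For the second lemma we use the following result of Joyal and Tierney \cite[Lemma 3.5]{JT}.
Suppose that a weakly saturated class of monomorphisms of simplicial sets contains the spine inclusions, and contains $v$ whenever it contains $vu$ and $u$, for monomorphisms $u$ and $v$.
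Then it contains every inner anodyne map.

\begin{lemma}\label{lem spines}
Let $X$ be a simplicial set and $\Psi\colon(\Pre(\simp)_{/X})^\op\to\cS$ a limit-preserving functor.
If $\Psi$ inverts $\Sp^n\to\Delta^n$ for every simplex $\Delta^n\to X$, then it inverts every inner anodyne map over $X$.
\end{lemma}
\begin{proof}
Consider the monomorphisms $A\to B$ which $\Psi$ inverts for every choice of $B\to X$.
This class is weakly saturated, because pushouts along monomorphisms and transfinite composites of simplicial sets remain colimits in $\Pre(\simp)$.
It contains the spine inclusions by hypothesis, and has the cancellation property by two-out-of-three.
\end{proof}

\section{Comparison of \texorpdfstring{$\bL$, $\bLc$, and $\bG$}{L, Lc, and G} presheaves}\label{sec comparison}

We state the comparison for an arbitrary cartesian fibration and deduce \eqref{eq main} and its variants.
The proof follows in \S\ref{subsec proof}.

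\subsection{The comparison theorem and its consequences}

\begin{theorem}\label{thm main}
Let $\varphi\colon\bLc\to\bXi$ be either $\tau\colon\bLc\to\bG$ or $\iota\colon\bLc\to\bL$.
For every cartesian fibration $\cE\to\bXi$, restriction is an equivalence
\[
\ol\varphi^*\colon\Seg(\cE)\xrightarrow{\ \sim\ }\Seg(\varphi^*\cE),
\]
whose inverse is right Kan extension.
\end{theorem}

\begin{corollary}[Chu--Hackney]\label{cor main}
For every symmetric monoidal $\infty$-category $\cV$, restriction gives equivalences
\[
\Seg(\bL^\cV)\xrightarrow{\ \sim\ }\Seg(\bLc^\cV)\xleftarrow{\ \sim\ }\Seg(\bG^\cV).
\]
They restrict to the equivalences \eqref{eq main}, and further to equivalences between the complete objects.
\end{corollary}
\begin{proof}
Apply the theorem to Example~\ref{ex enrichment}.
Fibrewise representability and completeness are conditions on the restriction of a presheaf to $\bLc^\cV$, so both functors preserve and reflect them.
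\end{proof}

\begin{corollary}\label{cor variants}
Let $\bG'\subseteq\bG$ be the full subcategory of simply-connected graphs (for dioperads), of graphs in which every vertex has an output (for output properads), or of rooted trees (for operads).
Let $\bL'\subseteq\bL$ and $\bLc'\subseteq\bLc$ consist of the level graphs whose components lie in $\bG'$.
Then Corollary~\ref{cor main} holds for $\bL'$, $\bLc'$, and $\bG'$.
\end{corollary}
\begin{proof}
If $f\colon H\to G$ is a morphism with $G\in\bG'$, then $H\in\bG'$.
In the first case this holds because first Betti numbers add under substitution, so that $b_1(H)\leq b_1(\im f)\leq b_1(G)$.
In the other two it follows from (G1), as each structured subgraph of $G$ has at least one output, respectively exactly one.
Thus $\bG'\subseteq\bG$ is a sieve, and consequently so is $\bL'\subseteq\bL$.
The inclusion of a sieve is a cartesian fibration, so the theorem applies to the composites $(\bG')^\cV\to\bG$ and $(\bL')^\cV\to\bL$.
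\end{proof}

\subsection{Proof of Theorem~\ref{thm main}}\label{subsec proof}
The following proposition is the inductive step.

\begin{proposition}\label{prop key}
Let $\cE\to\bG$ be a cartesian fibration, let $F\in\Seg(\tau^*\cE)$, and put $R=\ol\tau_*F$.
If $\ol G\in\cE$ lies over a graph $G$ with at least two vertices, then
\[
R(\ol G)\to\lim_{K\in\sub(G)\setminus\{G\}}R(\ol G|_K)
\]
is an equivalence.
\end{proposition}
\begin{proof}
The $\infty$-category $\Pre(\bLc)_{/\tau^*G}$ is that of presheaves on the category of maps $f\colon\tau L\to G$.
So $f\mapsto F(L,f^*\ol G)$ extends to a limit-preserving functor
\[
\Phi\colon(\Pre(\bLc)_{/\tau^*G})^\op\to\cS.
\]
By Lemma~\ref{lem kan} we have $\Phi(\tau^*K)\simeq R(\ol G|_K)$, naturally in $K\in\sub(G)$.
Let $\partial G\subseteq G$ be the external boundary, that is, the subpresheaf of maps which are not active.
The fibre of $\colim_{K\neq G}K\to G$ over a map $f$ is the nerve of the poset $\{K\mid\im f\subseteq K\neq G\}$, which is empty if $f$ is active and has a least element otherwise.
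Hence this colimit of presheaves is $\partial G$, and we must show that $\Phi$ inverts $\tau^*\partial G\to\tau^*G$.

For $A\in\Pre(\simp)_{/N}$, put $Q_A=Q\times_{p^*N}p^*A$, with $Q$ as in Construction~\ref{con Q}.
Proposition~\ref{prop chains} gives a square
\[
\begin{tikzcd}
Q_{\partial N}\rar[hook]\dar & Q\dar{q}\\
\tau^*\partial G\rar[hook] & \tau^*G
\end{tikzcd}
\]
in which $q$ is a bijection between the complements of the two inclusions.
The square is therefore a pushout in $\Pre(\bLc)$, and it suffices to show that the functor $\Psi(A)=\Phi(Q_A)$ inverts $\partial N\to N$.

This inclusion is $\partial S(P)\to S(P)$, where $P$ is the nerve of $\cut(G)\setminus\{\varnothing,\vertex(G)\}$.
It is inner anodyne by Lemmas~\ref{lem contractible} and~\ref{lem join}, so it remains to check the hypotheses of Lemma~\ref{lem spines}.
The functor $\Psi$ preserves limits, since $p^*$ and pullback of presheaves preserve colimits.
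For a simplex $\sigma\colon\Delta^n\to N$, the presheaf $Q_{\Delta^n}$ is $\Hom_{\bL}(-,G_\sigma)$, which on $\bLc$ is the coproduct of the components of $G_\sigma$.
As $F$ is Segal, this gives
\[
\Psi(\Delta^n)\simeq\lim_{x\in\el(G_\sigma)}\Phi(x),
\]
where each $x$ is viewed as an elementary level graph over $\tau^*G$.
The same formula holds for the vertices and edges of $\Sp^n$, so $\Psi(\Delta^n)\to\Psi(\Sp^n)$ is the equivalence of Remark~\ref{rem layers}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
The functor $\ol\varphi^*$ preserves Segal presheaves because $\el(\varphi L)=\el(L)$.
We claim that $\ol\varphi_*$ does too.
Let $F\in\Seg(\varphi^*\cE)$ and $R=\ol\varphi_*F$.

Suppose that $\varphi=\tau$, and consider the presheaf $K\mapsto R(\ol G|_K)$ on $\sub(G)$.
Build $\sub(G)$ from $\el(G)$ by adding one subgraph at a time, in order of size.
Proposition~\ref{prop key} says that at each step the presheaf is right Kan extended from the previous step.
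By transitivity it is right Kan extended from $\el(G)$, and at $K=G$ this is the Segal condition.

Suppose that $\varphi=\iota$.
A map from a connected level graph to $L$ factors uniquely through a unique component $K$ of $L$.
So the components are cofinal in the indexing category of Lemma~\ref{lem kan}, and $R(\ol L)\simeq\prod_KF(\ol L|_K)$.
Since $\el(L)=\coprod_K\el(K)$, the presheaf $R$ is Segal.

In both cases, then, $\ol\varphi^*\dashv\ol\varphi_*$ restricts to Segal presheaves.
A map of Segal presheaves is an equivalence once it is so over the elementary graphs.
These all lie in the image of $\varphi$, so $\ol\varphi^*$ is conservative on $\Seg(\cE)$.
For elementary $E$, the identity is terminal among the maps $\varphi L\to\varphi E$, by Corollary~\ref{cor elementary} for $\tau$ and by full faithfulness for $\iota$.
Lemma~\ref{lem kan} now shows that the counit $\ol\varphi^*\ol\varphi_*F\to F$ is an equivalence over the elementary graphs, hence everywhere.
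By a triangle identity and conservativity, the unit is an equivalence as well.
\end{proof}

\begin{remark}
In a rooted tree there is a largest cut other than $\vertex(G)$, and it provides a canonical way to fill horns.
For general graphs a choice is needed.
In the graph $v\leftarrow u\to w$, the chains $\varnothing\subset\{u,v\}\subset\vertex(G)$ and $\varnothing\subset\{u,w\}\subset\vertex(G)$ are both admissible in the sense of \cite[\S5.2]{CH}.
They have the same inner face, so only one of them can be attached along an inner horn.
Lemma~\ref{lem join} takes care of all such choices.
\end{remark}

\section{Tensor products with Segal spaces}\label{sec tensor}

Categories of algebras are obtained in \cite{CH} by adjunction from an action of Segal spaces on Segal presheaves.
We close by showing that Lemma~\ref{lem spines} also yields this action.

\subsection{Compatibility with Segal equivalences}
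Let $\cE\to\bL$ be a cartesian fibration with $\cE$ small, and now write $p$ for the composite $\cE\to\simp$.
A \emph{Segal equivalence} in $\Pre(\cE)$ or $\Pre(\simp)$ is a map inverted by the localization onto Segal presheaves or Segal spaces, respectively.
For $\cE=\bL^{\cV}$ with $\cV$ small, the following is \cite[Theorem 4.2.2]{CH}.

\begin{theorem}
If $f$ and $g$ are Segal equivalences in $\Pre(\cE)$ and $\Pre(\simp)$, then $f\times p^*g$ is a Segal equivalence.
Hence the action $(F,X)\mapsto F\times p^*X$ induces an action of Segal spaces on $\Seg(\cE)$ which preserves colimits in each variable.
\end{theorem}
\begin{proof}
For $\ol L$ of height $n$ and $A\to\Delta^n$, put $\ol L_A=\ol L\times_{p^*\Delta^n}p^*A$.
This preserves colimits in $A$, and takes a simplex $\alpha\colon\Delta^m\to\Delta^n$ to the cartesian lift $\alpha^*\ol L$.
The Segal presheaves are the local objects for the maps
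\[
\text{(a)}\quad\ol L_{\Sp^n}\to\ol L,\qquad\qquad\text{(b)}\quad\coprod_K\ol L|_K\to\ol L,
\]
where $K$ runs over the components of $L$.
Indeed, Segal presheaves are local by Remark~\ref{rem layers} and the equality $\el(L)=\coprod_K\el(K)$.
Conversely, (a) reduces the Segal condition to heights $0$ and $1$, and (b) then reduces it to elementary graphs.
By Lemma~\ref{lem spines}, it follows that $A\mapsto\ol L_A$ takes inner anodyne maps to Segal equivalences.

Since the action on presheaves preserves colimits in each variable, it is enough to treat the product of $\ol L$ with $p^*\Sp^m\to p^*\Delta^m$, and the products of (a) and (b) with $p^*\Delta^m$.
We have $\ol L_A\times p^*X\simeq\ol L_{A\times X}$.
So the first two products are induced by the inclusions of $\Delta^n\times\Sp^m$ and $\Sp^n\times\Delta^m$ in $\Delta^n\times\Delta^m$.
These are inner anodyne, because spine inclusions are \cite[\S1]{JT} and products with a simplicial set preserve this property \cite[Corollary 2.3.2.4]{HTT}.
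The third product is a colimit, over the simplices of $\Delta^n\times\Delta^m$, of maps $\coprod_K\alpha^*(\ol L|_K)\to\alpha^*\ol L$.
These are Segal equivalences because $\el(\alpha^*L)=\coprod_K\el(\alpha^*K)$.

Finally, Segal equivalences in $\Pre(\simp)$ are closed under products \cite[Theorem 7.1]{Rezk}, and a module structure compatible with localizations descends to the local objects \cite[Proposition 2.2.1.9]{HA}.
\end{proof}

\end{document}
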